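# Sharp threshold for symmetry restoration in diode-antidiode double chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a wavepacket of width $w$ by two oppositely oriented nonlinear diodes, coupled with strength $\kappa$. Simulations have indicated that the transmission becomes symmetric once the coupling is moderately strong. For the ladder we prove that no finite coupling threshold is involved: the imbalance between the two outputs vanishes if and only if $\kappa w\to\infty$, at the sharp rate $1/(\kappa w)$. The whole crossover, including its oscillations, is expressed through the plane-wave response of the uncoupled diodes. The proof requires stable plane-wave states. We establish their stability at all intensities for repulsive dimers, and over an explicit range for the dimers simulated earlier. Without any stability assumption, the period-averaged imbalance of broad packets vanishes at every $\kappa>0$. In the plaquette, by contrast, the asymmetry persists for arbitrarily broad packets.

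## I. Introduction

A nonlinear scatterer without mirror symmetry can transmit the same wave differently in the two directions. Such rectification has been studied for phonons, sound and light [1–3]. A solvable example is an asymmetric dimer of the discrete nonlinear Schrödinger (DNLS) equation, embedded in a linear chain [4]. Its plane-wave states are explicit, and their stability has been examined in Refs. [5,6].

Lepri and Malomed [7] coupled this diode to its mirror image, either along the whole lattice (the *ladder*) or only at the nonlinear sites (the *plaquette*). Their simulations gave unequal outputs at weak coupling and nearly equal ones at moderate coupling, with oscillations in the case of the ladder. Related work has treated a $\mathcal{PT}$-symmetric ladder, where the interchain beating of the output was noted [8], and stationary symmetry breaking in binary chains [9]. For continuous Schrödinger systems, the limit of infinite linear coupling was analyzed in Ref. [10]. To our knowledge, no earlier work proves the restoration or determines the coupling at which it occurs.

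Here we do both. Theorem 1 shows that the crossover in the ladder takes place at $\kappa\sim1/w$, and gives its shape. Hence the critical coupling tends to zero for broad packets. Theorem 2 gives bounds that hold at every intensity, including the regime of irregular scattering. Theorem 3 shows that the plaquette has no analogous restoration.

The main difficulty is to control the nonlinear evolution over times of order $w$, although the dimers may support undamped bound states. Adiabatic approximations for concentrated nonlinearities go back to Ref. [11], and nonlinear adiabatic theorems for isolated eigenstates are given in Ref. [12]. For the present scattering problem we combine two known ideas: exponentially accurate approximations in analytic problems [13], obtained by a frequency cutoff as in Ref. [14], and the frozen-coefficient estimate for slowly varying linear equations [15].

Section II introduces the models and their plane-wave states. Section III analyzes the wavepacket scattering. The theorems on symmetry breaking and restoration are proved in Section IV, and Section V concludes.

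## II. Models

Let $\psi_n=(u_n,v_n)^T$, $n\in\mathbb Z$, and let $\sigma_x$ interchange the two chains. The equations of Ref. [7] are

$$i\dot\psi_n=-\psi_{n+1}-\psi_{n-1}+\kappa_n\sigma_x\psi_n+(\delta_{n,1}+\delta_{n,2})\left[W_n\psi_n+N(\psi_n)\right].\tag{1}$$

Here $N$ acts on each component as $z\mapsto|z|^2z$, and

$$W_1=\mathrm{diag}(V_+,V_-),\qquad W_2=\mathrm{diag}(V_-,V_+),\qquad V_\pm=V_0\pm b,\qquad b=\varepsilon V_0\ne0 .$$

The ladder has $\kappa_n=\kappa\ge0$. The plaquette has $\kappa_n=\kappa(\delta_{n,1}+\delta_{n,2})$. We call the sites $n=1,2$ the *core*, and the two remaining half-lattices the *leads*.

The input is the even or odd Gaussian of Ref. [7], with wavenumber $\pi/2$:

$$\psi_n(0)=I\,p\,i^n e^{-(n-n_0)^2/w^2},\qquad p=(1,\pm1)^T,\qquad w^{3/2}\le -n_0\le w^{5/2}.\tag{2}$$

No seed is added, since $b\neq0$ already makes the chains inequivalent. The conserved norm is $P=\sqrt{2\pi}\,I^2w$, up to an exponentially small correction. We define

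$$t_u=\frac1P\sum_{n\ge3}|u_n(t)|^2,\qquad t_v=\frac1P\sum_{n\ge3}|v_n(t)|^2,\qquad \Delta=t_u-t_v .$$

The asymmetry factor is $a=|\Delta|/(t_u+t_v)$.

For the ladder we pass to the frame rotating at the carrier frequency $\pm\kappa$, and put $\Gamma=\kappa(\sigma_x\mp1)$. For the plaquette we put $\Gamma=0$. In all cases $\Gamma p=0$. In the ladder, $\Gamma\le0$ for the even input and $\Gamma\ge0$ for the odd one.

Equation (1) becomes $i\dot\psi=H\psi+N(\psi)$, with $N$ supported on the core. The core block of $H$ is $h+\Gamma$, where

$$h=\begin{pmatrix}W_1&-1\\-1&W_2\end{pmatrix}$$

for the ladder, and $W_j$ is replaced by $W_j+\kappa\sigma_x$ for the plaquette. The eigenvalues of $h$ are $V_0\pm\sqrt{b^2+1}$ in the first case and $V_0\pm\sqrt{b^2+(1\pm\kappa)^2}$ in the second.

Let $\mu(z)$ be the root of $\mu+1/\mu=z$ with $|\mu|>1$. On the cut $[-2,2]$ we take the limit from above, so $\mu(0)=i$. An outgoing or decaying wave of frequency $\lambda$ is multiplied by $-1/\mu(\lambda-\Gamma)$ at each step away from the core. Eliminating the leads, the core amplitudes $c=(c_1,c_2)\in\mathbb C^4$ produced by an incident wave $Rp\,i^n$ satisfy

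$$S(c)\equiv[h-\mu(-\Gamma)]\,c+N(c)=(2Rp,0).\tag{3}$$

**Definition.** A pair $(\kappa,I)$ is *admissible* if the following two conditions hold.

1. The solution $c(R)$ of Eq. (3) with $c(0)=0$ continues over $0\le R\le I$, with invertible real-linear Jacobian $S'(c)$.
2. For these $R$, the linearized generator $\mathcal L_R=-i[H+N'(c(R))]$ has no exponentially growing square-summable mode.

As in Ref. [6], the stability problem reduces to the core. Insert the perturbation $\xi e^{-i\lambda t}+\bar\zeta e^{i\bar\lambda t}$ with $\mathrm{Im}\,\lambda>0$, and eliminate the leads. This gives

$$L\begin{pmatrix}\xi\\ \zeta\end{pmatrix}=\begin{pmatrix}\mu(\lambda-\Gamma)\,\xi\\-\mu(\lambda+\Gamma)\,\zeta\end{pmatrix},\qquad L=\begin{pmatrix}h+2|c|^2&c^2\\ \bar c^{\,2}&h+2|c|^2\end{pmatrix},\tag{4}$$

where $|c|^2$ and $c^2$ denote diagonal matrices. A null vector $\xi$ of $S'(c)$ gives a solution $(\xi,\bar\xi)$ of Eq. (4) with $\lambda=0$. Note that $L>0$ if $h>0$, and $L<0$ if $h+3|c|^2<0$.

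**Lemma 1.** *Suppose that $L>0$ and $\Gamma\ge0$, or that $L<0$ and $\Gamma\le0$. Then Eq. (4) has no nonzero solution with $\mathrm{Im}\,\lambda>0$ or $\lambda=0$.*

*Proof.* Write $\mu(z)=e^{\rho+i\theta}$, so that $z=2\cosh\rho\cos\theta+2i\sinh\rho\sin\theta$. At fixed $\mathrm{Im}\,z\ge0$, the angle $\theta\in[0,\pi]$ is a nonincreasing function of $\mathrm{Re}\,z$.

Take the scalar product of Eq. (4) with $x=(\xi,\zeta)$, multiply by $\overline{\mu(\lambda)}$, and take the imaginary part. Decomposing along the eigenvalues $\gamma$ of $\Gamma$, we obtain

$$-\mathrm{Im}\,\mu(\lambda)\,\langle x,Lx\rangle=\sum_\gamma\Big\{\mathrm{Im}\big[\overline{\mu(\lambda)}\mu(\lambda-\gamma)\big]|\xi_\gamma|^2-\mathrm{Im}\big[\overline{\mu(\lambda)}\mu(\lambda+\gamma)\big]|\zeta_\gamma|^2\Big\}.$$

If all $\gamma\ge0$, the monotonicity of $\theta$ makes the right side nonnegative. Since $\mathrm{Im}\,\mu(\lambda)>0$, the left side is negative when $L>0$ and $x\neq0$. In the other case both signs are reversed. ∎

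**Proposition 1.** *The following pairs are admissible.*

- *(a) Every $I$, when $h>0$ and $\Gamma\ge0$. For $V_0>\sqrt{1+b^2}$ this covers both inputs at $\kappa=0$, and the ladder with odd input at every $\kappa$.*
- *(b) For the values $V_0=-2.5$, $\varepsilon=0.05$ of Ref. [7]: both inputs at $\kappa=0$, with $I^2\le1/2$.*
- *(c) For the same values: the ladder with even input at every $\kappa$, with $I^2\le0.12$.*
- *(d) $I=0$, for all parameters.*

*Proof.* In cases (a)–(c) we show that the branch stays bounded and satisfies the hypothesis of Lemma 1. The implicit function theorem then continues it up to $R=I$.

(a) Here $L>0$ for all $c$. Also $\mathrm{Re}\,\mu(-\Gamma)\le0$, so $\mathrm{Re}\langle c,S(c)\rangle$ is at least the sum of the fourth powers of the moduli of the components of $c$. This bounds $c$ in terms of $R$.

(b) The chains decouple. For a chain with potentials $(V_1,V_2)$, put $x=|c_2|^2$. The solution of Ref. [4] reads

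$$c_2=\frac{2R}{D},\qquad D=(\delta_1-i)(\delta_2-i)-1,\qquad\delta_1=V_1+y,\qquad \delta_2=V_2+x,\tag{5}$$

with $y=|c_1|^2=x(1+\delta_2^2)$. On $0\le x\le0.085$, $y$ increases with $x$. At $x=0.085$, both $V_1+3y$ and $V_2+3x$ are negative. Their product is approximately $2.19$ for the $u$ chain and $1.13$ for the $v$ chain. Since both products exceed $1$, we have $h+3|c|^2<0$ on the whole interval.

At the same endpoint, $R^2=x|D|^2/4$ is approximately $0.575$ and $0.514$, respectively. So the endpoint is not reached for $R^2\le1/2$.

(c) Here $h<-1.49$. Thus $L<0$ as long as the core norm $\nu=\|c\|^2$ is at most $0.49$. Let $\nu_e$ be the norm of the even part of $c$, and take the scalar product of Eq. (3) with $c$. The real and imaginary parts of $\mu(-\Gamma)$ are nonnegative, and $\mu=i$ on the even part. Therefore

$$[(1.49-\nu)\nu]^2+\nu_e^2\le8R^2\nu_e .$$

It follows that $(1.49-\nu)\nu\le4R^2\le0.48$, so $\nu$ never reaches $0.49$.

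(d) The generator $-iH$ has no growing modes. If $\Gamma=0$, then $h-i$ is invertible. Otherwise, let $[h-\mu(-\Gamma)]c=0$. The imaginary part of the scalar product with $c$ forces the component along $p$ to vanish at both sites. The equation for that component then forces the other one to vanish, because $b\ne0$. ∎

## III. Analysis of the wavepacket scattering

Introduce the arrival time, the slow time and the incident envelope:

$$t_0=\frac{1-n_0}{2},\qquad\tau=\frac{2(t-t_0)}{w},\qquad R(\tau)=Ie^{-\tau^2}.$$

Throughout, $I>0$ is fixed and $w$ is large. The constants $C$ may depend on $I$, $V_0$ and $\varepsilon$. They do not depend on $w$, $n_0$ or $t$, and are uniform in the stated ranges of $\kappa$.

A function $\alpha=(\alpha_1,\alpha_2)\in L^2(\mathbb R;\mathbb C^4)$ on the core radiates into the right lead the field

$$A(t)=i\int_{-\infty}^te^{-iH_R(t-t')}\,\delta_3\,\alpha_2(t')\,dt'.\tag{6}$$

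Here $H_R$ is the restriction of $H$ to $n\ge3$, and $\delta_3$ is the unit vector at its first site. The spectral density of a half-chain at its end site, $\sqrt{4-E^2}/2\pi$, is bounded. Hence the integral converges in $\ell^2$ and tends to zero as $t\to-\infty$. Its boundary value is

$$A_3=-\mu(i\partial_t-\Gamma)^{-1}\alpha_2 .\tag{7}$$

We define $A$ in the same way on the left lead, and set $A=\alpha$ on the core.

**Proposition 2.** *Let $(\kappa_*,I_*)$ be admissible. There is $\beta>0$ such that the following holds for all $(\kappa,I)$ in a neighborhood of this pair and all large $w$. There is a function $\alpha$ with*

$$\|\alpha-c(R(\tau))\|_{H^1(d\tau)}\le Cw^{-1/2},\tag{8}$$

*and the solution of Eqs. (1), (2) satisfies*

$$\sum_{n\ge1}|\psi_n(t)-A_n(t)|^2\le e^{-2\beta w}\qquad(0\le t\le e^{\beta w}).\tag{9}$$

*Proof.* We construct an exponentially accurate approximate solution, and then show that errors grow too slowly to spoil it.

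*Step 1: analytic functions of $\tau$.* For $f(\tau)=\int\hat f(\Lambda)e^{-i\Lambda\tau}d\Lambda$, set

$$\|f\|_X^2=\int(1+\Lambda^2)\,e^{2\sigma|\Lambda|}\,|\hat f(\Lambda)|^2\,d\Lambda .$$

The space $X$ is closed under conjugation and embeds in $H^1\subset L^\infty$. It is an algebra, by Young's inequality. A bounded Fourier multiplier acts on it with at most its supremum norm.

By the implicit function theorem, the real and imaginary parts of $c(R)$, and the real matrix $B(R)=S'(c(R))^{-1}$, extend holomorphically to a complex neighborhood of $[0,I]$. This holds uniformly for $(\kappa,I)$ near $(\kappa_*,I_*)$.

For small $\sigma>0$, the function $R(\tau)$ maps the strip $|\mathrm{Im}\,\tau|\le2\sigma$ into that neighborhood. Consequently $\alpha_0=c(R(\tau))$ and $B(R(\tau))-B(0)$ are holomorphic, with Gaussian decay, in this strip. In particular they belong to $X$, and multiplication by $B$ is bounded on $X$.

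*Step 2: the incident wave.* The function

$$G_n(t)=\frac{Iw}{2\sqrt\pi}\,i^n\int_{-1}^1e^{-w^2q^2/4+iq(n-n_0)-2it\sin q}\,dq$$

solves the free chain equation. At $t=0$, $Gp$ differs from the input (2) by $O(e^{-w^2/5})$ in $\ell^2$.

Put $\phi_n=(G_n-G_{2-n})p$ for $n\le0$, and $\phi_n=0$ otherwise. Then $i\dot\phi=H\phi+F$, where $F$ is supported at $n=1$ and equals

$$F(t)=\frac{Iwp}{\sqrt\pi}\int_{-1}^1\cos q\;e^{-w^2q^2/4+2it_0q-2it\sin q}\,dq .$$

Since $|n_0|\ge w^{3/2}$, we have $\|\psi(0)-\phi(0)\|\le Ce^{-w/2}$.

For $t\le0$, shift the contour to $\mathrm{Im}\,q=w^{-1/2}$. The horizontal part is at most $Cwe^{-3w/4-|t|/\sqrt w}$. The vertical parts are at most $Ce^{-w^2/5}/(1+|t|)$. Therefore

$$\|F\|_{L^2(t<0)}\le Ce^{-w/2}.\tag{10}$$

The substitution $\Lambda=w\sin q$ gives

$$\hat F(\Lambda)=\frac{Ip}{\sqrt\pi}\,e^{-w^2q^2/4+2it_0(q-\sin q)}\qquad(|\Lambda|\le w\sin1),$$

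and $\hat F=0$ elsewhere. On this interval, $\hat F$ differs from the transform of $F_0=2R(\tau)p$ by at most $Ce^{-\Lambda^2/4}(\Lambda^4/w^2+t_0|\Lambda|^3/w^3)$. As $t_0\le w^{5/2}$, it follows that $\|F-F_0\|_X\le Cw^{-1/2}$.

*Step 3: the core equation.* Let $m(\lambda)=\mu(\lambda-\Gamma)-\mu(-\Gamma)$, where $\lambda=2\Lambda/w$ is the frequency conjugate to $t$. The function $1/\mu$ is Hölder continuous with exponent $1/2$, so $|m|\le|\lambda|+C|\lambda|^{1/2}$. This bound also holds at $\kappa=1$, where one channel of the ladder closes.

Let $m_<$ be $m$ restricted to $|\lambda|\le\lambda_0$. We solve $S(\alpha)-m_<\alpha=F$. With $\alpha=\alpha_0+f$ and $S(\alpha_0)=F_0$, this equation is

$$f=B\Big\{F-F_0+m_<\alpha_0+m_<f-\big[N(\alpha_0+f)-N(\alpha_0)-N'(\alpha_0)f\big]\Big\}.$$

The square bracket is at least quadratic in $f$. Moreover, $\|m_<\|\le C\lambda_0^{1/2}$ and $\|m_<\alpha_0\|_X\le Cw^{-1/2}$. Fix a small $\lambda_0$, independent of $w$. The right side is then a contraction on a ball of radius $Cw^{-1/2}$ in $X$. Its fixed point satisfies Eq. (8).

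The cutoff leaves the residual $r=-(m-m_<)\alpha$:

$$[h-\mu(i\partial_t-\Gamma)]\alpha+N(\alpha)=F+r,\qquad\|r\|_{L^2(dt)}\le C\sqrt w\,e^{-\sigma\lambda_0w/2}.\tag{11}$$

The bound on $r$ comes from the exponential weight in $X$.

*Step 4: the approximate solution.* By Eqs. (7) and (11), $i\dot A=HA+N(A)-F-r$. Hence $d\|A\|^2/dt\le2|\alpha|(|F|+|r|)$, and

$$\|A(0)\|^2\le2\|\alpha\|_{L^2(dt)}\left(\|F\|_{L^2(t<0)}+\|r\|_{L^2(dt)}\right).$$

This is exponentially small in $w$, by Eqs. (10) and (11).

The error $\eta=\psi-\phi-A$ obeys

$$\dot\eta=\mathcal L(t)\eta-ir,\qquad\mathcal L(t)=-i\Big[H+\int_0^1N'(\alpha+\vartheta\eta)\,d\vartheta\Big].$$

Choose $\beta>0$ so small that, with $T=e^{\beta w}$ and $w$ large,

$$\|\eta(0)\|+\int_0^T|r|\,dt\le e^{-4\beta w}.\tag{12}$$

This is possible because the integral is at most $\sqrt T\,\|r\|_{L^2}$.

*Step 5: growth of the error.* Suppose that $\|\eta\|\le e^{-\beta w}$ on $[0,T']$, with $T'\le T$. We bound the propagator of $\mathcal L(t)$ on this interval.

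Its instantaneous growth rate is at most $6|\alpha|^2+6\|\eta\|^2$. By Eq. (8), we can fix $\tau_1$ so that the integral of $6|\alpha|^2$ over the times with $|\tau|>\tau_1$ is at most $\beta w/2$. The integral of $6\|\eta\|^2$ is at most $1$.

The remaining times, $|\tau|\le\tau_1$, form an interval of length $\tau_1w$. Put $\gamma_1=\beta/\tau_1$, and consider the operators $\mathcal L_R$ at $\kappa_*$, with $0\le R\le I_*$. Each is a finite-rank perturbation of the bounded skew-adjoint operator $-iH$. Its spectrum in the open right half-plane can therefore consist only of eigenvalues, and admissibility excludes these.

The spectral radius formula and the compactness of $[0,I_*]$ now give a time $t_1$ such that

$$\|e^{t_1\mathcal L_R}\|\le\tfrac12e^{\gamma_1t_1}\qquad\text{for all these }R .$$

On each interval of length $t_1$, $\mathcal L(t)$ is as close as we wish to one of the $\mathcal L_R$, provided $w$ is large and $(\kappa,I)$ is close to $(\kappa_*,I_*)$. Its propagator over such an interval is then at most $e^{\gamma_1t_1}$. The region $|\tau|\le\tau_1$ thus contributes a factor of at most $Ce^{\beta w}$.

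Altogether, the propagator between any two ordered times in $[0,T']$ is at most $Ce^{3\beta w/2}$. Duhamel's formula and Eq. (12) give $\|\eta\|\le Ce^{-5\beta w/2}$. This improves the assumed bound, which therefore holds up to $T$. Since $\phi=0$ for $n\ge1$, Eq. (9) follows. ∎

## IV. Symmetry breaking and restoration

### A. The ladder-type system

Let $s_n=(u_n+v_n)/\sqrt2$ and $d_n=(u_n-v_n)/\sqrt2$. Then

$$\Delta=\frac{2\,\mathrm{Re}\,Z}{P},\qquad Z=\sum_{n\ge3}\bar s_nd_n .$$

In the equation for $Z$ the hopping terms telescope, leaving the exact balance law

$$\dot Z=2i\kappa Z+J,\qquad J=i(\bar s_3d_2-\bar s_2d_3).\tag{13}$$

Thus the core injects an imbalance, which then rotates at frequency $2\kappa$.

Let $\mathsf u(R)$ and $\mathsf v(R)$ be the amplitudes $c_2$ of the two *uncoupled* chains, for the input $Rp$. They are given by Eq. (5), with an extra minus sign in $\mathsf v$ for the odd input. Define

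$$j(\tau)=\frac{(\bar{\mathsf u}+\bar{\mathsf v})(\mathsf u-\mathsf v)}{\sqrt{2\pi}\,I^2}\bigg|_{R=Ie^{-\tau^2}},\qquad Y_K(\tau)=\int_{-\infty}^\tau e^{iK(\tau-\tau')}j(\tau')\,d\tau'.$$

**Theorem 1.** *Consider the ladder with input (2), for large $w$ and $0\le t\le e^{\beta w}$.*

*(i) For $(\kappa,I)$ in a neighborhood of any admissible pair,*

$$|\Delta(t)|\le\frac{C}{1+\kappa w}.\tag{14}$$

*(ii) If $(0,I)$ is admissible, there is $\kappa_0>0$ such that, uniformly for $0\le\kappa\le\kappa_0$,*

$$\Delta(t)=\mathrm{Re}\,Y_{\kappa w}(\tau)+O\!\left(\frac{\kappa+w^{-1/2}}{1+\kappa w}\right).\tag{15}$$

*(iii) Suppose also that $V_+V_-\ge1$. Along any sequence with $w\to\infty$ and $\kappa\in[0,\kappa_0]$,*

$$\sup_t|\Delta(t)|\to0\quad\text{if and only if}\quad\kappa w\to\infty .$$

*For small $\kappa$ and large $\kappa w$ one has $\sup_t|\Delta|\ge1/(C\kappa w)$, so the rate in Eq. (14) is sharp.*

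By Proposition 1, all three statements hold at every intensity when $V_0>\sqrt{1+b^2}$. They also hold for $I^2\le1/2$ at the parameters of Ref. [7]. The bound (14) extends to every $\kappa>0$ in cases (a) and (c) of that proposition.

*Proof.* By Eq. (9), replacing $\psi$ with $A$ changes $\Delta$ by an exponentially small amount, which the error terms absorb. The field $A$ satisfies Eq. (13) and vanishes as $t\to-\infty$. With $K=\kappa w$, integration gives

$$\Delta=\frac1{\sqrt{2\pi}\,I^2}\,\mathrm{Re}\int_{-\infty}^\tau e^{iK(\tau-\tau')}J_A(\tau')\,d\tau'+O(e^{-\beta w}),\tag{16}$$

where $J_A$ is the flux $J$ of the field $A$. For any $f\in W^{1,1}(\mathbb R)$, a direct estimate combined with one integration by parts yields

$$\left|\int_{-\infty}^\tau e^{-iK\tau'}f\,d\tau'\right|\le\frac{2\left(\|f\|_{L^1}+\|f'\|_{L^1}\right)}{1+K}.\tag{17}$$

(i) By Eqs. (7) and (8), $A_2$ and $A_3$ are bounded in $H^1(d\tau)$. Hence $J_A$ is bounded in $W^{1,1}$, and Eq. (17) gives Eq. (14).

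(ii) For small $\kappa$, both $\mu(-\Gamma)$ and the branch $c(R)$ depend analytically on $\kappa$. In $H^1(d\tau)$ we therefore have

$$A_2=(\mathsf u,\mathsf v)^T+O(\kappa+w^{-1/2}),\qquad A_3=iA_2+O(\kappa+w^{-1/2}).$$

It follows that $J_A=\sqrt{2\pi}\,I^2j+O(\kappa+w^{-1/2})$ in $W^{1,1}$. Applying Eq. (17) to the remainder proves Eq. (15).

(iii) We first show that neither $\mathrm{Re}\,j$ nor $\mathrm{Im}\,j$ vanishes identically. Let $D_0=(V_+-i)(V_--i)-1$. In Eq. (5),

$$D=D_0+x\left[V_2^3+V_1+V_2-i(2+V_2^2)\right]+O(x^2),\qquad x=\frac{4R^2}{|D_0|^2}+O(R^4).$$

For the even input this gives $(\bar{\mathsf u}+\bar{\mathsf v})(\mathsf u-\mathsf v)=\Xi R^4+O(R^6)$, where

$$\begin{aligned}\mathrm{Re}\,\Xi&=32|D_0|^{-6}(V_+-V_-)\left[(V_+V_--1)(V_+^2+V_+V_-+V_-^2)+V_+V_-\right],\\ \mathrm{Im}\,\Xi&=32|D_0|^{-6}(V_+^2-V_-^2)(V_+^2+V_-^2+2).\end{aligned}$$

Both are nonzero, since $b\ne0$ and $V_+V_-\ge1$. For the odd input, $j$ is replaced by $\bar j$.

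If $\kappa w\to\infty$, Eq. (14) gives $\sup_t|\Delta|\to0$. Otherwise $\kappa w\to K<\infty$ along a subsequence. By Eq. (15), it suffices to show that $\mathrm{Re}\,Y_K\not\equiv0$.

Suppose that $\mathrm{Re}\,Y_K\equiv0$. The equation $Y_K'=iKY_K+j$ then implies $(\mathrm{Re}\,j)'=K\,\mathrm{Im}\,j$. Since $j$ is even in $\tau$, the left side is odd and the right side is even, so both vanish. As $j$ decays, $\mathrm{Re}\,j\equiv0$, a contradiction.

Finally, two integrations by parts give $\mathrm{Re}\,Y_K=-\mathrm{Im}\,j/K+O(K^{-2})$. Together with Eq. (15), this proves the lower bound. ∎

In the setting of part (ii), once the packet has left the core ($\tau\to\infty$), Eq. (15) becomes

$$\boxed{\;t_u-t_v=\mathrm{Re}\left[e^{2i\kappa(t-t_0)}\,\Phi(\kappa w)\right]+o(1),\qquad\Phi(K)=\int_{-\infty}^{\infty} j(\tau)\cos K\tau\,d\tau .\;}\tag{18}$$

Step 1 of Proposition 2 shows that $j$ is holomorphic in a strip. Hence $|\Phi(K)|\le Ce^{-\sigma K}$, and the limiting output asymmetry decays exponentially in $\kappa w$. Even and odd inputs have conjugate functions $\Phi$, and thus the same envelope. At weak intensity, for the even input,

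$$\Phi(K)=\frac{\Xi I^2}{2\sqrt2}\,e^{-K^2/16}+O(I^4).$$

The ordinary norm flux, treated in the same way, gives a total transmission that is independent of $\kappa w$:

$$t_u+t_v=\frac{1}{\sqrt{2\pi}\,I^2}\int_{-\infty}^{\tau}\left(|\mathsf u|^2+|\mathsf v|^2\right)d\tau'+O(\kappa+w^{-1/2}).$$

So the factor $a$ follows the same crossover as $|\Delta|$. The core itself stays asymmetric throughout. The output becomes symmetric because the imbalances emitted at different times dephase in the lead.

Equation (18) also revises the oscillation period $4\pi/M$ proposed in Ref. [7] for a lattice $|n|\le M$. The oscillating factor has period $\pi/(t-t_0)$ in $\kappa$, whatever the lattice size. For the values $t=250$, $n_0=-250$, $M=500$ used there, both expressions give $0.025$, because $t-t_0\approx M/4$. They disagree if the observation time is changed at fixed $M$.

At high intensity the plane-wave states may be unstable, and norm may remain trapped in the core. The next result does not depend on those states.

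**Theorem 2.** *Consider the ladder with $\kappa>0$ and any input of norm $P$ supported on $n\le0$. Put $V=\max|V_\pm|$.*

*(i) With an absolute constant $C$, for all $t\ge0$,*

$$\left|\Delta(t)+\Delta\!\left(t+\frac{\pi}{2\kappa}\right)\right|\le\frac{C\sqrt{4+2\kappa+V}}{\kappa\sqrt P}.\tag{19}$$

*(ii) If the input is $(1,-1)^Ti^n$ times a real envelope, then for all $t$*

$$|\Delta(t)|\le\sqrt{2(2+V)/\kappa}.$$

*For the corresponding even input, the same bound holds with $V$ replaced by $V+P/2$.*

*Proof.* Equation (1) conserves the energy

$$E=E_{\rm hop}+E_W+\kappa(P_s-P_d)+Q,\qquad Q=\tfrac12\sum_{n=1,2}\left(|u_n|^4+|v_n|^4\right).$$

Here $P_s$ and $P_d$ are the total norms of $s$ and $d$. The hopping and potential energies obey $|E_{\rm hop}|\le2P$ and $|E_W|\le VP$.

(i) Initially $E\le(2+\kappa)P$. Hence $Q\le(4+2\kappa+V)P$ at all times, and $|\psi_2|^2\le2\sqrt Q$.

The right lead is initially empty, so $\psi_3$ is a convolution of $\psi_2$ with a kernel of norm $|J_1(2t)|/t$, where $J_1$ is the Bessel function. This kernel is integrable. Therefore

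$$|J|\le|\psi_2||\psi_3|\le C\sqrt{(4+2\kappa+V)P}.$$

Integrating Eq. (13) over a time $\pi/2\kappa$ gives Eq. (19).

(ii) The hopping energy vanishes initially. For the odd input $E=-\kappa P$, so

$$2\kappa P_s=-E_{\rm hop}-E_W-Q\le(2+V)P .$$

For the even input, $2\kappa P_d=E_{\rm hop}+E_W+Q\le(2+V+P/2)P$. In both cases the claim follows from $|\Delta|\le2\sqrt{P_sP_d}/P$. ∎

For a Gaussian truncated to the left lead, $P\propto I^2w$. By Eq. (19), the mean of $\Delta$ over one period $\pi/\kappa$ is then $O(w^{-1/2})$, at every fixed $\kappa>0$ and $I$. Neither chain keeps a lasting advantage, even when the scattering is irregular.

### B. The plaquette-type system

Here the leads are uncoupled, so the dephasing is absent.

**Theorem 3.** *Consider the plaquette with input (2), for $(\kappa,I)$ near an admissible pair. For large $w$ and $0\le t\le e^{\beta w}$,*

$$t_{u,v}=\frac1{\sqrt{2\pi}\,I^2}\int_{-\infty}^\tau\left|c_2^{u,v}(R(\tau'))\right|^2d\tau'+O(w^{-1/2}),\tag{20}$$

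*where $c_2^{u,v}$ are the two components of $c_2$. As $I\to0$, the final asymmetry factor of broad packets tends to*

$$a=\frac{4\kappa|b|\,|\mathrm{Re}\,\chi|}{|\chi|^2+4\kappa^2b^2},\qquad\chi=(V_0\mp\kappa-i)^2-b^2-1,\tag{21}$$

*with the upper sign for the even input. For all but at most two values of $\kappa>0$, the limiting asymmetry is nonzero throughout the admissible range of $I$, except possibly at isolated intensities.*

*Proof.* The flux into the $u$ lead is $2\,\mathrm{Im}(\bar u_2u_3)$, and similarly for $v$. By Eqs. (7) and (8), $A_2=c_2(R(\tau))+O(w^{-1/2})$ and $A_3=iA_2+O(w^{-1/2})$ in $L^2(d\tau)$. Integrating the flux and using Eq. (9) gives Eq. (20).

Small intensities are covered by Proposition 1(d). Put $z=V_0-i$ and $\omega=z^2+\kappa^2-b^2-1$. To first order in $R$, elimination of $c_1$ from Eq. (3) leaves

$$\begin{pmatrix}\omega&2\kappa(z+b)\\2\kappa(z-b)&\omega\end{pmatrix}c_2=2Rp .$$

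Thus $c_2$ is proportional to $\big(\chi\mp2\kappa b,\ \pm(\chi\pm2\kappa b)\big)^T$, which gives Eq. (21).

The factor $\mathrm{Re}\,\chi=(V_0\mp\kappa)^2-b^2-2$ has at most two zeros in $\kappa$. The limit of $t_u-t_v$ is analytic in $I$ along the regular branch. If it is nonzero at $I=0$, its zeros are isolated. ∎

The asymmetry (21) decays only as $4|b|/\kappa$, and not monotonically. For $V_0=-2.5$, $\varepsilon=0.05$ and the odd input, it equals about $0.57$ at the strong coupling $\kappa=2.5$, although the total transmission there is below one percent.

## V. Conclusions

The two versions of the diode-antidiode pair respond to the coupling in different ways. In the ladder, the output asymmetry is governed by the product $\kappa w$, through the explicit law (18), and any fixed small coupling symmetrizes a sufficiently broad packet. In the plaquette, the asymmetry generically has a nonzero broad-packet limit.

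The sharp law has a restricted range. It holds at all intensities for dimers with $V_0>\sqrt{1+b^2}$, but for the parameters of Ref. [7] we have proved it only for $I^2\le1/2$. We have not computed $\kappa_0$ or the constants in the error terms. For those parameters, Eq. (5) shows that the response of the $v$ chain folds back near $R^2\approx0.6$, so the present method cannot go much further.

The two sample runs of Ref. [7] have $\kappa w=1$ and $\kappa w=10$, and their outcomes agree qualitatively with the crossover found here. They use $I^2=3$, however, where only Theorem 2 applies. Whether the amplitude of the oscillations, and not only their mean, vanishes as $\kappa w\to\infty$ in that regime remains open.
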